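\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\bf\Large Exact thresholds for the shadow theorems of Katona and Frankl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Mubayi showed that, above a certain size, the smallest shadow of a $t$-intersecting family of $k$-subsets of $[n]$ is attained inside a star. We find the exact size at which this begins. For $t\ge4$ our result covers the whole range $n>(t+1)(k-t+1)$, and for $t=2,3$ it covers all but finitely many pairs $(n,k)$ in this range. For $t=1$ and large $k$ the same threshold is correct when $n>3k$, but not when $2k<n\le2.32k$.

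We also determine the minimum shadow of a family of $m$ sets in $\binom{[n]}{k}$ with matching number at most $s$, for every $n$ and every $m\ge m_0(k,s)$. This includes intersecting families and answers a question of Liu and Mubayi.
\end{abstract}

\section{Introduction}
For $\cH\subset\binom{[n]}{k}$, the $\ell$-th shadow $\partial_\ell\cH$ consists of all $(k-\ell)$-sets that lie in a member of $\cH$, and $\partial\cH=\partial_1\cH$. A set $A$ precedes $B$ in the colex order if the largest element of $A\triangle B$ belongs to $B$. The first $m$ members of a family $\cF$ in this order form the family $L_m\cF$. With no restriction on $\cH$, the smallest shadow is given by the following theorem.

\begin{thm}[Kruskal--Katona \cite{KA68,KR63}]\label{KK}
If $\cH\subset\binom{[n]}{k}$ has size $m$ and $1\le\ell\le k$, then $|\partial_\ell\cH|\ge|\partial_\ell L_m\binom{[n]}{k}|$.
\end{thm}

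We study the same problem under intersection conditions. As in \cite{LM}, let
\[
EM(n,k,a,j)=\left\{A\in\binom{[n]}{k}:|A\cap[a]|\ge j\right\}.
\]

\subsection{Katona's shadow intersection theorem}
A family is $t$-intersecting if $|A\cap B|\ge t$ for all of its members $A,B$.

\begin{thm}[Katona \cite{KA64}]\label{Katona}
Let $k\ge t\ge\ell\ge1$. Every nonempty $t$-intersecting family $\cH$ of $k$-sets satisfies
\[
|\partial_\ell\cH|\ge\frac{\binom{2k-t}{k-\ell}}{\binom{2k-t}{k}}|\cH|,
\]
and the inequality is strict unless $\cH\cong\binom{[2k-t]}{k}$.
\end{thm}

Ahlswede, Aydinian and Khachatrian \cite{AAK04} proved that on an infinite ground set, for $\ell\le t$ and large $m$, the minimum is attained by $L_mEM(\mathbb N,k,2k-2-t,k-1)$. On a finite ground set the answer for the largest families is different.

\begin{thm}[Liu--Mubayi \cite{LM}]\label{LMthm}
Let $k\ge3$, $1\le t,\ell<k$ and $n>(t+1)(k-t+1)$. If $\cH\subset\binom{[n]}{k}$ is $t$-intersecting and
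\[
|\cH|=m>\max\left\{|EM(n,k,t+2,t+1)|,\ \binom{n-t}{k-t}-\binom{n-k-1}{k-t}+t\right\},
\]
then $|\partial_\ell\cH|\ge|\partial_\ell L_mEM(n,k,t,t)|$.
\end{thm}

By \cite{AK96}, this hypothesis forces all members of $\cH$ to share $t$ points. The two terms in the maximum are asymptotically $t+2$ and $k-t+1$ times $\binom{n}{k-t-1}$. For large $n$ and $\ell\le t$, Liu and Mubayi showed that the first term is necessary, lowered the second coefficient to $k-t+o(1)$, and obtained the coefficient $3+o(1)$ when $t=\ell=1$. Frankl and Katona \cite{FK} proved several bounds on the ratio $|\partial_\ell\cH|/|\cH|$ for large families. In particular, for $\ell<t$ it exceeds $\binom{t}{\ell}$ if $|\cH|>(t+2)\binom{n-t-1}{k-t-1}$ and $n>n_0(k,t)$.

Our first result removes the second term altogether.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $1\le t,\ell<k$ and $n>(t+1)(k-t+1)$, and assume that
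\[
\text{{\rm(a)} } n>5(k-t+1),\qquad\text{or}\qquad\text{{\rm(b)} } n>3(k-t+1)\text{ and }n\ge n_0.
\]
If $\cH\subset\binom{[n]}{k}$ is $t$-intersecting and $|\cH|=m>|EM(n,k,t+2,t+1)|$, then
\[
|\partial_\ell\cH|\ge|\partial_\ell L_mEM(n,k,t,t)|.
\]
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item Condition (a) is automatic for $t\ge4$, and the first half of (b) is automatic for $t\ge2$. So for $t\ge2$ we cover the whole range of Theorem \ref{LMthm}, except for finitely many triples $(n,k,t)$ with $t\in\{2,3\}$.
\item For $t=1$ the threshold is $3\binom{n-3}{k-2}+\binom{n-3}{k-3}$. It is valid for $n>5k$, and for $n>3k$ when $k$ is large.
\end{itemize}

For $\ell\le t$ the threshold is exact for every $n$.

\begin{fact}\label{sharp}
Let $1\le\ell\le t<k$, $n>(t+1)(k-t+1)$ and $m=|EM(n,k,t+2,t+1)|$. Then $|\partial_\ell EM(n,k,t+2,t+1)|<|\partial_\ell L_mEM(n,k,t,t)|$.
\end{fact}

One might expect Theorem \ref{main} to hold for $t=1$ and all $n>2k$. This is false.

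\begin{fact}\label{fails}
If $k$ is large and $2k<n\le2.32k$, then some intersecting $\cH\subset\binom{[n]}{k}$ of size $m>|EM(n,k,3,2)|$ has $|\partial\cH|<|\partial L_mEM(n,k,1,1)|$.
\end{fact}

Our second result describes what happens below the threshold.

\begin{thm}\label{phases}
For $1\le\ell\le t<k$ there are constants $m_0$ and $C$, with $C=1$ if $\ell=t$, such that the following holds for all $n$ and all $t\le j<k$. Put $\cF_i=EM(n,k,2i-t,i)$. If $\cH\subset\binom{[n]}{k}$ is $t$-intersecting, $|\cH|=m\ge m_0$ and $C|\cF_{j+1}|<m\le|\cF_j|$, then $|\partial_\ell\cH|\ge|\partial_\ell L_m\cF_j|$.
\end{thm}

For $\ell=t$ this gives the minimum for every possible size $m\ge m_0$. The results of \cite{LM} and \cite{AAK04} concern the two ends $j=t$ and $j=k-1$. In the last section we show that neither $m_0$ nor $C$ can be dropped in general.

\subsection{Frankl's theorem}
Let $\nu(\cH)$ be the size of a largest collection of pairwise disjoint members of $\cH$.

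\begin{thm}[Frankl \cite{FR91,FR13}, see also \cite{LM}]\label{Frankl}
Every nonempty family $\cH$ of $k$-sets with $\nu(\cH)\le s$ satisfies $|\partial\cH|\ge|\cH|/s$, and the inequality is strict unless $\cH\cong\binom{[(s+1)k-1]}{k}$.
\end{thm}

Liu and Mubayi \cite{LM} proved that $L_mEM(n,k,s,1)$ has the smallest shadow when $m>(c+o(1))\binom{n}{k-2}$, where $c=\binom{2s+1}{2}$ if $s=1$ or $k=3$, and $c=k\binom{s+1}{2}$ otherwise. They asked for the best constant $c(k,s)$. We determine the minimum shadow for all sizes above a bound that does not depend on $n$.

\begin{thm}\label{matching}
For $k\ge2$ and $s\ge1$ there is $m_0$ such that the following holds for all $n$ and all $1\le j<k$. Put $\cF_i=EM(n,k,(s+1)i-1,i)$. If $\cH\subset\binom{[n]}{k}$ has $\nu(\cH)\le s$, $|\cH|=m\ge m_0$ and $|\cF_{j+1}|<m\le|\cF_j|$, then $|\partial\cH|\ge|\partial L_m\cF_j|$.
\end{thm}

The bound is attained, since $\nu(\cF_j)\le s$. Every possible size $m\ge m_0$ is covered, since $|\cF_k|$ is bounded and $|\cH|\le|\cF_1|$ for large $n$ (see \cite{FR13}). The case $j=1$ gives the following.

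\begin{coro}\label{cks}
Let $k\ge3$, $s\ge1$ and let $n$ be sufficiently large. If $\cH\subset\binom{[n]}{k}$ has $\nu(\cH)\le s$ and $|\cH|=m>|EM(n,k,2s+1,2)|$, then $|\partial\cH|\ge|\partial L_mEM(n,k,s,1)|$.
\end{coro}

The conclusion fails for $\cH=EM(n,k,2s+1,2)$, as shown in \cite{LM}. Hence this threshold is exact, and $c(k,s)=\binom{2s+1}{2}$.

\section{Proofs}
\subsection{Initial segments of the colex order}
Let $f_r(m)=|\partial L_m\binom{\mathbb N}{r}|$. Recall that the shadow of an initial segment is an initial segment. The function $f_r$ is nondecreasing, and Theorem \ref{KK} applied to a vertex-disjoint union shows that it is subadditive.

\begin{lemma}\label{ratio}
If $y\ge r\ge1$ are integers and $m\ge\binom yr$, then $(y-r)f_r(m)\le rm$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. We may take $y$ maximal, so that $m=\binom yr+m'$ with $0\le m'<\binom{y}{r-1}$, and $f_r(m)=\binom{y}{r-1}+f_{r-1}(m')$. Since $(y-r+1)\binom{y}{r-1}=r\binom yr$, it is enough to prove $(y-r)f_{r-1}(m')\le rm'+\binom{y}{r-1}$.

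Assume $m'>0$, and choose $v$ with $\binom{v}{r-1}\le m'<\binom{v+1}{r-1}$. Then $r-1\le v<y$, and by induction $(v-r+1)f_{r-1}(m')\le(r-1)m'$. Adding
\[
(y-v-1)f_{r-1}(m')\le(y-v-1)\binom{v+1}{r-2}\le\sum_{i=v+1}^{y-1}\binom{i}{r-2}\le\binom{y}{r-1}
\]
finishes the proof.
\end{proof}

The function $f_r$ is constant on many intervals. The next lemma bounds how far one has to go to make it grow by a given amount.

\begin{lemma}\label{growth}
Let $N>r\ge2$ and $g=f_{N-r+1}$. If $m,W\ge0$ are integers and $m^+=m+g(W)\le\binom Nr$, then $f_r(m^+)\ge f_r(m)+W$.
\end{lemma}
\begin{proof}
There are $e=\binom{N}{r-1}-f_r(m^+)$ sets in $\binom{[N]}{r-1}$ outside $\partial L_{m^+}\binom{[N]}{r}$, and at most $\binom Nr-m^+$ sets in $\binom{[N]}{r}$ contain one of them. Passing to complements gives $g(e)\le\binom Nr-m^+$. By subadditivity, $g(e+W)\le\binom Nr-m$. In particular, the first $e+W$ sets of size $N-r+1$ lie in $[N]$. Their complements are $(r-1)$-sets, and at least $m$ sets in $\binom{[N]}{r}$ contain none of these. Thus $f_r(m)\le\binom{N}{r-1}-e-W=f_r(m^+)-W$.
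\end{proof}

\subsection{Shifting}
For sets of equal size, write $A\le B$ if the $i$-th smallest element of $A$ is at most that of $B$ for every $i$. A family $\cH$ is shifted if $A\le B\in\cH$ implies $A\in\cH$. Shifting preserves size and the $t$-intersecting property, and it increases neither $\nu$ nor the size of any shadow \cite{FR87}. So we assume in all proofs that $\cH$ is shifted.

Put $\cH(x)=\{A\setminus\{x\}:x\in A\in\cH\}$ and $\cH(\bar x)=\{A\in\cH:x\notin A\}$. Let $w(A)$ be the largest $i\ge0$ with $[i]\subset A$. A set is in $\partial_\ell\cH$ exactly when adding its $\ell$ smallest non-elements gives a member of $\cH$. Each $A\in\cH$ arises in this way from $\binom{w(A)}{\ell}$ sets, so
\begin{equation}\label{weight}
|\partial_\ell\cH|=\sum_{A\in\cH}\binom{w(A)}{\ell}.
\end{equation}

Following Frankl \cite{FR78}, we view a set $S$ as the walk $h_S(j)=2|S\cap[j]|-j$, $j\ge0$. Its maximum is the \emph{height} of $S$. By the reflection principle, for $h\ge\max\{0,2i-N\}$ exactly $\binom{N}{i-h}$ sets in $\binom{[N]}{i}$ have height at least $h$.

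\begin{lemma}[Frankl \cite{FR91}]\label{pseudo}
If all members of a uniform family $\cG$ have positive height, then $|\partial\cG|\ge|\cG|$.
\end{lemma}

The exact Erd\H os--Ko--Rado theorem \cite{EKR,FR78,W84} states that for $n\ge(t+1)(k-t+1)$, a $t$-intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members. With $r=k-t\ge1$ and $N=n-t$ we have
\begin{equation}\label{size}
|EM(n,k,t+2,t+1)|=\binom Nr-d,\qquad d=\left(\frac{N-r-1}{r}-t\right)\binom{N-2}{r-1}.
\end{equation}
Note that $d=0$ when $n=(t+1)(k-t+1)$. This has a structural consequence.

\begin{lemma}\label{far}
Let $k\ge t$ and $n\ge(t+1)(k-t+1)$. If $\cH\subset\binom{[n]}{k}$ is shifted and $t$-intersecting and $|\cH|>|EM(n,k,t+2,t+1)|$, then
\[
[t]\cup\{(t+1)i+1:2\le i\le k-t+1\}\in\cH.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. The case $k=t$ is trivial, so let $k>t$. By (\ref{size}) and the Erd\H os--Ko--Rado theorem, $n\ge(t+1)(k-t+1)+1$. If $|\cH(\bar n)|>|EM(n-1,k,t+2,t+1)|$, apply induction to $\cH(\bar n)$. Otherwise $|\cH(n)|>|EM(n-1,k-1,t+2,t+1)|$. The shifted family $\cH(n)$ is $t$-intersecting: if two members of $\cH$ through $n$ met in only $t$ points, then, as $n>2k-t$, we could replace $n$ in one of them by a point outside both. By induction,
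\[
[t]\cup\{(t+1)i+1:2\le i\le k-t\}\cup\{n\}\in\cH,
\]
and the lemma follows because $\cH$ is shifted.
\end{proof}

\subsection{Main Lemma}
Our main tool says that a shifted family which omits one particular set is noticeably smaller than Theorem \ref{KK} allows. Like the main lemma of \cite{LM}, it is based on Frankl's proof \cite{FR84} of Theorem \ref{KK}. For given $r$ define
\[
\pi(y,u)=\left(1-\frac{r}{y-u-r}\right)\prod_{i=1}^{u}\left(1-\frac{r}{y-i}\right).
\]

\begin{lemma}\label{key}
Let $r\ge2$, $u\ge0$, $y\ge2r+u$ and $m\ge\binom yr$ be integers. Let $\cA$ be a shifted family of $r$-sets with $\{u+2,u+4,\ldots,u+2r\}\notin\cA$ and $|\partial\cA|<f_r(m)$. Then $m-|\cA|>\pi(y,u)m$.
\end{lemma}
\begin{proof}
We use induction on $u$. If $u=0$, then all members of $\cA$ have positive height. So Lemmas \ref{pseudo} and \ref{ratio} give $|\cA|\le|\partial\cA|<\frac{r}{y-r}m$.

Let $u\ge1$, $\cL=L_m\binom{\mathbb N}{r}$, $m_1=|\cL(1)|$ and $m'=m-m_1+1$. Every shifted family $\cG$ has $\partial(\cG(\bar1))\subset\cG(1)$, and hence $|\partial\cG|=|\cG(1)|+|\partial(\cG(1))|$. Therefore
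\[
|\cA(1)|+f_{r-1}(|\cA(1)|)\le|\partial\cA|<f_r(m)=m_1+f_{r-1}(m_1),
\]
and so $|\cA(1)|\le m_1-1$.

Let $S\in\cL(1)$, and let $j\ge2$ be minimal with $j\notin S$. All sets strictly between $S\cup\{1\}$ and $S\cup\{j\}$ in the colex order contain $1$. Thus $S\cup\{j\}$ is among the first $m'$ sets that avoid $1$. It follows that $m_1\le f_r(m')$. Since $m'>\binom{y-1}{r}$, Lemma \ref{ratio} gives
\[
m\le m'+f_r(m')\le\frac{y-1}{y-1-r}\,m'.
\]
Also $|\partial(\cA(\bar1))|\le|\cA(1)|<f_r(m')$. So, after decreasing all labels by one, we may apply induction to $\cA(\bar1)$ with $u-1$, $y-1$ and $m'$. This yields
\[
m-|\cA|\ge m'-|\cA(\bar1)|>\pi(y-1,u-1)m'\ge\pi(y,u)m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $r=k-t$ and $N=n-t$, and identify $[t+1,n]$ with $[N]$ by subtracting $t$. For $S\subset[t]$ let $\cH_S=\{A\setminus[t]:A\in\cH,\ A\cap[t]=S\}$, a shifted family on $[N]$. Put
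\[
\cA=\cH_{[t]},\qquad\cB=\cH_{[t-1]},\qquad b=|\cB|,\qquad\cL=L_m\binom{[N]}{r}.
\]
Here $m\le\binom Nr$ by the Erd\H os--Ko--Rado theorem. By (\ref{weight}) and Vandermonde's identity, the difference $|\partial_\ell\cH|-|\partial_\ell L_mEM(n,k,t,t)|$ equals
\begin{equation}\label{diff}
\sum_{j=1}^{\ell}\binom{t}{\ell-j}\bigl(|\partial_j\cA|-|\partial_j\cL|\bigr)-\sum_{A\in\cH,\ w(A)<t}\left(\binom t\ell-\binom{w(A)}{\ell}\right),
\end{equation}
where the terms with $j>r$ are zero. Let $W$ be the sum of $t-w(A)$ over all $A\in\cH$ with $w(A)<t$. It suffices to prove
\begin{equation}\label{goal}
|\partial\cA|\ge f_r(m)+W.
\end{equation}
Indeed, (\ref{goal}) and Theorem \ref{KK} give $|\partial_j\cA|\ge|\partial_j\cL|$ for $j\ge2$, so the first sum in (\ref{diff}) is at least $\binom{t}{\ell-1}W$. The second is at most this, since $\binom t\ell-\binom w\ell\le(t-w)\binom{t}{\ell-1}$ for $w<t$.

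If $b=0$, then all members of $\cH$ contain $[t]$, and (\ref{goal}) is Theorem \ref{KK}. So let $b>0$, which gives $[r+1]\in\cB$. Note that $N\ge3r+2$, and that every member of $\cA$ meets every member of $\cB$. Let $u\ge0$ be minimal with $\{u+2,u+4,\ldots,u+2r\}\notin\cA$. All members of $\cA$ meet $[r+1]$, while $\{(t+1)i+2:i\in[r]\}\in\cA$ by Lemma \ref{far}. Hence
\[
t+2\le u\le r.
\]
Write $g=f_{N-r+1}$ and $c_t=\sum_{i=1}^ti2^{i-1}=(t-1)2^t+1$.

\begin{claim}\label{bounds}
All members of $\cB$ have height at least $u+1$. Moreover,
\[
b\le\binom{N}{r-u},\quad g(b)\le\binom{N}{r-u+1},\quad m-|\cA|\le(2^t-1)b,\quad W\le c_tb.
\]
\end{claim}
\begin{proof}
A member of $\cB$ of height at most $u$ would force the $(r+1)$-set $[u]\cup\{u+2,u+4,\ldots\}$ into $\cB$. This set is disjoint from $\{u+1,u+3,\ldots,u+2r-1\}\in\cA$. This proves the first statement and the bound on $b$. There are $\binom{N}{r-u}$ sets in $\binom{[N]}{r-1}$ of height at least $u-1$. Their supersets of size $r$ also have height at least $u-1$, so they number at most $\binom{N}{r-u+1}$. Taking complements gives the bound on $g(b)$.

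By shiftedness, $\cH_S\subset\cH_{[|S|]}$ and $\partial\cH_{[i-1]}\subset\cH_{[i]}$. So for $i<t$ every member of $\cH_{[i]}$ contains a member of $\cB$ and has positive height. Lemma \ref{pseudo} now gives $|\cH_S|\le b$ for all $S\ne[t]$. The last two bounds follow, as $2^{i-1}$ sets $S\subset[t]$ have $w(S)=t-i$ for each $i\in[t]$.
\end{proof}

Suppose that (\ref{goal}) fails, and let $m^+=\min\{m+g(W),\binom Nr+1\}\ge m$. Then $|\partial\cA|<f_r(m^+)$, either by Lemma \ref{growth} or because $f_r(\binom Nr+1)>\binom{N}{r-1}$. Apply Lemma \ref{key} with $m^+$. By Claim \ref{bounds} and the subadditivity of $g$, every integer $y\ge3r$ with $\binom yr\le m$ satisfies
\begin{equation}\label{star}
\pi(y,u)\,m<(2^t-1)b+c_tg(b)\le t2^t\binom{N}{r-u+1}.
\end{equation}

\medskip\noindent{\bf Case 1:} $n>5(r+1)$.

Here $N\ge5r+2$ and $m>(t+2)\binom{N-2}{r-1}$. We first check that $m\ge\binom{5r}{r}=5\binom{5r-1}{r-1}$. This is clear for $t\ge3$. For $t\le2$ we have $N-2\ge5r+4-t$, so
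\[
\binom{N-2}{r-1}\Big/\binom{5r-1}{r-1}\ge\prod_{i=0}^{4-t}\frac{5r+i}{4r+i+1}.
\]
The product increases with $r$, and $r\ge3$. At $r=3$ it equals $\frac{153}{91}>\frac53$ for $t=1$ and $\frac{136}{91}>\frac54$ for $t=2$. So we may take $y=5r$ in (\ref{star}). Now
\[
\pi(5r,u)\ge\frac23\left(\frac34\right)^u,\quad\binom{N-2}{r-1}\ge\frac{16}{25}\binom{N}{r-1},\quad\binom{N}{r-u+1}\le4^{2-u}\binom{N}{r-1}.
\]
Thus $\frac{2}{75}(t+2)3^u<t2^t$, and $u\ge t+2$ gives $6(t+2)3^t<25t2^t$. For $t=1,2,3$ this reads $54<50$, $216<200$ and $810<600$. For $t\ge4$ it contradicts $6\cdot3^t>25\cdot2^t$.

\medskip\noindent{\bf Case 2:} $3(r+1)<n\le5(r+1)$.

Here $t\le3$. If no $n_0$ works, then (\ref{goal}) fails for a sequence of families with $r\to\infty$. Pass to a subsequence on which $t$ is constant, $u$ is constant or tends to infinity, and
\[
\frac{N-r}{r}\to z\in[\max\{2,t\},4],\qquad b\Big/\binom Nr\to\beta.
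\]
Put $q=\frac{z}{z+1}$ and $\delta=\frac{z(z-t)}{(z+1)^2}<1$. By (\ref{size}), $m\ge(1-\delta-o(1))\binom Nr$. Let $y$ be maximal with $\binom yr\le m$. Since $\binom{N-i}{r}/\binom Nr\to q^i$ for fixed $i$, we have $y=N-O(1)$. Moreover, $y\ge3r+1$ for large $r$. This is clear if $z>2$. If $z=2$, then $1-\delta\ge7/9>q$, so $y\ge N-1$.

Suppose first that $u\to\infty$. The first factor of $\pi(y,u)$ is at least $\frac{r+1-u}{2r+1-u}\ge\frac{1}{u+1}$, so
\[
\pi(y,u)\binom{N}{r+1}\Big/\binom{N}{r-u+1}\ge\frac{1}{u+1}\prod_{i=1}^{u}\frac{y-r-i}{r+2-i}\cdot\frac{N-r-1+i}{y-i}.
\]
The second fraction in the product is at least $2/3$. The first is at least $3/2$, and at least $2$ for $i\ge3$. So the right side tends to infinity. As $m=\Omega(\binom{N}{r+1})$, this contradicts (\ref{star}). Therefore $u$ is constant.

\begin{claim}\label{flip}
$z^u\beta\le\delta+(2^t-1)\beta$.
\end{claim}
\begin{proof}
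Call $T\subset[j+1,N]$ \emph{$j$-low} if $T\ge\{j+3,j+5,\ldots,j+2|T|+1\}$. By the ballot theorem, for $2i<N-j$ there are $\frac{N-j-2i}{N-j}\binom{N-j}{i}$ such sets of size $i$.

The \emph{type} of $B\in\cB$ is $(j,P)$, where $j$ is the last index with $h_B(j)=u+1$ and $P=B\cap[j]$. Then $B\setminus P$ is $j$-low, so the $(r+1)$-set $P\cup\{j+3,j+5,\ldots\}$ is in $\cB$. Assign to this type all $r$-sets $C=([j]\setminus P)\cup T$ in which $T$ is $j$-low. No such $C$ is in $\cA$, since otherwise $([j]\setminus P)\cup\{j+2,j+4,\ldots\}\in\cA$ would miss a member of $\cB$. Different types receive different sets $C$, because $j$ is the last index with $h_C(j)=-u-1$.

Here $|T|=|B\setminus P|+u$. So for bounded $j$, the number of sets assigned to a type is at least $z^u-o(1)$ times the number of members of $\cB$ of that type. Since $(r+1)/N\le2/5$, Hoeffding's inequality for the hypergeometric distribution shows that at most $\sum_{j>J}e^{-j/50}\binom{N}{r+1}$ members of $\cB$ have a type with $j>J$. Letting $r\to\infty$ and then $J\to\infty$, we get
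\[
(z^u\beta-o(1))\binom Nr\le\binom Nr-|\cA|\le\binom Nr-m+(2^t-1)b.\qedhere
\]
\end{proof}

For any $\beta'>\beta$ we have $\beta'\binom Nr\ge\binom{N-i}{N-r+1}$ for some constant $i$ and all large $r$. So Lemma \ref{ratio} gives $g(b)\le g(\lceil\beta'\binom Nr\rceil)\le(z\beta'+o(1))\binom Nr$. Taking limits in (\ref{star}) therefore yields
\[
(1-\delta)(1-1/z)q^u\le(c_tz+2^t-1)\beta.
\]
Together with Claim \ref{flip}, this gives
\[
(1-\delta)(1-1/z)q^u(z^u-2^t+1)\le(c_tz+2^t-1)\delta.
\]
The left side increases with $u$, since $q<1<qz$. So the inequality holds with $u=t+2$, and then it can be rewritten as
\begin{equation}\label{final}
z^t(z-1)\le(z-t)\cdot\frac{(z+1)^{t+2}}{z^{t+2}-2^t+1}\cdot\frac{c_tz+2^t-1}{(t+2)z+1}.
\end{equation}
Both fractions decrease in $z$. At $z=\max\{2,t\}$ their product is $81/49$, $9$ and $928/59$ for $t=1,2,3$ respectively. For $t=1$, (\ref{final}) gives $z\le81/49<2$, which is false. For $t=2,3$ the product is less than $16$, whereas the left side of (\ref{final}) is positive and at least $4(z-1)^2\ge16(z-2)\ge16(z-t)$. This contradiction proves Theorem \ref{main}.\qed

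\subsection{Proofs of Facts \ref{sharp} and \ref{fails}}
\begin{proof}[Proof of Fact \ref{sharp}]
We evaluate (\ref{diff}) for $\cH=EM(n,k,t+2,t+1)$. Let $X=\binom{N-2}{r-1}$ and $x=\frac{r}{N-r}<\frac1t$. For each $0\le i<t$, exactly $X$ members have $w(A)=i$. So the second sum is
\[
\left(t\binom t\ell-\binom{t}{\ell+1}\right)X\ge\ell\binom t\ell X\ge\binom{t}{\ell-1}X.
\]
By double counting, $|\partial_j\cL|\ge m\binom{N}{r-j}/\binom Nr$. With $d$ as in (\ref{size}), this gives $|\partial_j\cA|-|\partial_j\cL|\le dx^j$. Since $\binom{t}{\ell-j}\le t^{j-1}\binom{t}{\ell-1}$, the first sum is at most $\binom{t}{\ell-1}\frac{dx}{1-tx}<\binom{t}{\ell-1}X$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fails}]
Consider the well-known intersecting family
\[
\cH=\left\{A\in\binom{[n]}{k}:1\in A,\ A\cap[2,5]\ne\emptyset\right\}\cup\left\{A\in\binom{[n]}{k}:[2,5]\subset A\right\}.
\]
Here $b=\binom{n-5}{k-4}$ and $m=\binom{n-1}{k-1}-d'$, where $d'=\binom{n-5}{k-1}-b$. For $n>2k$ we have $m-|EM(n,k,3,2)|=\binom{n-5}{k-2}-\binom{n-5}{k-3}>0$. By double counting as above, (\ref{diff}) with $t=\ell=1$ is at most $\frac{k-1}{n-k+1}d'-b$. This is negative exactly when
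\[
(n-k-1)(n-k-2)(n-k-3)<n(k-2)(k-3).
\]
For large $k$ this holds in the stated range, because $z^3<z+1$ for $1\le z\le1.32$.
\end{proof}

\subsection{Proofs of Theorems \ref{phases} and \ref{matching}}
We need the following version of Theorem \ref{KK}.

\begin{thm}[Ahlswede--Aydinian--Khachatrian \cite{AAK03}, see also \cite{LM}]\label{inside}
Let $1\le j\le\min\{a,k\}$. If $\cH\subset EM(n,k,a,j)$ has size $m$, then $|\partial_\ell\cH|\ge|\partial_\ell L_mEM(n,k,a,j)|$.
\end{thm}

We prove the two theorems together. For Theorem \ref{phases}, \emph{admissible} means $t$-intersecting, and we set $i_0=t$ and $a_i=2i-t$. For Theorem \ref{matching}, it means $\nu\le s$, and we set $i_0=\ell=1$ and $a_i=(s+1)i-1$. For $i_0\le i\le k$ let
\[
\cK_i=\binom{[a_i]}{i},\qquad\rho_i=\binom{a_i}{i-\ell}\Big/\binom{a_i}{i},
\]
and let $c=a_k$. In the first setting $\rho_i=\prod_{h=1}^{\ell}\frac{i-\ell+h}{i-t+h}$, and in the second $\rho_i=1/s$. So the $\rho_i$ strictly decrease if $\ell<t$, and in the other cases they are all equal. There are finitely many families on $[c]$. Hence Theorems \ref{Katona} and \ref{Frankl} provide $\epsilon>0$ such that every shifted admissible $\cG\subset\binom{[c]}{i}$ other than $\cK_i$ satisfies
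\begin{equation}\label{gap}
|\partial_\ell\cG|\ge(\rho_i+\epsilon)|\cG|.
\end{equation}
By taking $m_0$ large we may assume that $n$ is large, and so $|\cF_{i_0}|>\cdots>|\cF_k|$. Implied constants below depend only on $k$, $\ell$, and $t$ or $s$.

We use traces on $[c]$, as in \cite{FR87,FK}. For $T\subset[c+1,n]$ let $\cH^T=\{S\subset[c]:S\cup T\in\cH\}$. These families are shifted, and
\begin{equation}\label{sum}
|\cH|=\sum_T|\cH^T|,\qquad|\partial_\ell\cH|\ge\sum_T|\partial_\ell\cH^T|.
\end{equation}

\begin{claim}\label{trace}
Let $\cH$ be shifted and admissible. Every nonempty $\cH^T$ is admissible and has uniformity at least $i_0$. If $\cH^T=\cK_i$ for some $T$, then $\cH\subset\cF_i$.
\end{claim}
\begin{proof}
If $S=A\cap[c]$ is the trace of some $A\in\cH$, then by shiftedness all $k$-subsets of $[c+1]$ that contain $S$ are in $\cH$. In the first setting $c+1=2k-t+1$, so any two traces share at least $t$ points. In the second $c+1=(s+1)k$, so no $s+1$ traces are pairwise disjoint, even if repetitions are allowed. This proves the first statement.

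Now let $\cH^T=\cK_i$, and suppose that a trace $S$ has $|S\cap[a_i]|<i$. In the first setting some member of $\cK_i$ meets $S$ in fewer than $t$ points. In the second, $[a_i]\setminus S$ contains $s$ disjoint members of $\cK_i$. Both are impossible.
\end{proof}

Let $\phi_i(m)=|\partial_\ell L_mEM(\mathbb N,k,a_i,i)|$. This equals $|\partial_\ell L_m\cF_i|$ when $m\le|\cF_i|$.

\begin{claim}\label{asymp}
For $i_0\le i<k$ we have $\phi_i(m)=\rho_im+O(m^{1-1/(k-i)})$. Moreover, $\phi_{i_0}(m)>\cdots>\phi_{k-1}(m)$ for large $m$.
\end{claim}
\begin{proof}
The family $\cL=L_mEM(\mathbb N,k,a_i,i)$ lies between $EM(x,k,a_i,i)$ and $EM(x+1,k,a_i,i)$ for some $x=\Theta(m^{1/(k-i)})$. Up to an error $O(x^{k-i-1})$, both of these have size $\binom{a_i}{i}\binom{x}{k-i}$, and their $\ell$-th shadows have size $\binom{a_i}{i-\ell}\binom{x}{k-i}$. This gives the first statement, and also the second if the $\rho_i$ strictly decrease.

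Suppose that the $\rho_i$ are equal. For each $T\in\binom{[c+1,x]}{k-i-1}$, the family $\cL^T=EM(c,i+1,a_i,i)$ is nonempty. It differs from $\cK_{i+1}$, because $a_{i+1}\ge a_i+2$. Since $\cL$ is shifted and admissible, Claim \ref{trace}, (\ref{gap}) and (\ref{sum}) give $\phi_i(m)-\rho_im\ge\epsilon\binom{x-c}{k-i-1}$. Thus $\phi_i(m)-\rho_im$ is positive and has order exactly $m^{1-1/(k-i)}$, and this exponent strictly decreases with $i$.
\end{proof}

Now let $\cH$ and $j$ be as in either theorem, with $C\ge1$. If $\cH^T=\cK_i$ for some $T$ and $i$, then $\cH\subset\cF_i$, and $m>|\cF_{j+1}|$ forces $i\le j$. By Theorem \ref{inside} and Claim \ref{asymp}, $|\partial_\ell\cH|\ge\phi_i(m)\ge\phi_j(m)$.

Otherwise (\ref{gap}) applies to every nonempty $\cH^T$. If the $\rho_i$ are equal, then (\ref{sum}) gives $|\partial_\ell\cH|\ge(\rho_j+\epsilon)m>\phi_j(m)$. If $\ell<t$, the families $\cH^T$ with $|T|<k-j$ have total size $O(n^{k-j-1})=O(|\cF_{j+1}|)=O(m/C)$. All the others satisfy $|\partial_\ell\cH^T|\ge(\rho_j+\epsilon)|\cH^T|$. So for large $C$ and $m_0$ we get $|\partial_\ell\cH|\ge(\rho_j+\epsilon/2)m>\phi_j(m)$.\qed

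\section{Concluding Remarks}
Theorems \ref{phases} and \ref{matching} are false without a lower bound on $m$. The intersecting family $(\binom{[7]}{4}\setminus\{4567\})\cup\{1238,1239\}$ has $36$ members and a shadow of size $41$, while $|\partial L_{36}EM(n,4,5,3)|=43$.

For $\ell<t$ one cannot always take $C=1$. The following example is in the spirit of \cite[Example 1.5]{FK}. Let $t=2$, $\ell=1$, $j=7$, $k\ge9$ and $X=\binom{n-14}{k-8}$. From $\cF_8=EM(n,k,14,8)$ delete the $7X$ sets that meet $[7]$ in one point, and add $7X+1$ sets $A$ with $A\cap[14]=[7]$. The result is $2$-intersecting and has size $m=|\cF_8|+1=(3003+o(1))X$. Its shadow has size at most $(3432+49+o(1))X$, which is less than $|\partial L_m\cF_7|=(3503.5+o(1))X$.

For $t=1$ and $k\ge4$, Theorem 1.3 in the arXiv version of \cite{LM} states the conclusion of Theorem \ref{LMthm} under a slightly weaker size condition, for all $n>2k$. At $n=2k+1$ that condition is $m>\binom{2k}{k-1}-2k+3$, and this value of $n$ has to be excluded. Indeed, the Hilton--Milner family has $m=\binom{2k}{k-1}-k+1$ members and a shadow of size $\binom{n}{k-1}-k$, one less than $|\partial L_mEM(n,k,1,1)|$. We have not used that statement.

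We have not removed the condition $n\ge n_0$ from Theorem \ref{main} for $t=2,3$, although we expect it to be unnecessary. For $t=1$ and large $k$, the best constant in place of $3$ lies between $1+\rho=2.3247\ldots$ and $3$, where $\rho^3=\rho+1$. We do not know whether it equals $1+\rho$. It is also open whether Corollary \ref{cks} holds as soon as $n$ exceeds a constant multiple of $sk$.

\end{document}
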